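\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.65in, textwidth=6.7in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{TwoRemarks}{Two Remarks}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\begin{document}
\title[A variant of Lehmer's speculation]{A variant of Lehmer's speculation without primitive prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balakrishnan, Craig, Ono, and Tsai gave a criterion that locates the powers of an odd ordinary prime among the values of Ramanujan's tau-function. Their proof rests on the computer-assisted classification of Lucas numbers without primitive prime divisors. We replace this classification by one Pad\'e approximant, one determinant, and Ramanujan's congruences. The resulting proof can be checked by hand. As in the original, the finiteness assertion uses the classical theorems on integer points on curves. We also point out that the printed criterion claims more than either proof gives when the argument of $\tau$ has several prime factors.
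\end{abstract}
\maketitle

\section{Introduction and statement of results}

Ramanujan's tau-function is defined by the expansion
\begin{equation}
\sum_{n=1}^{\infty}\tau(n)q^n:=q\prod_{n=1}^{\infty}(1-q^n)^{24}=q-24q^2+252q^3-1472q^4+4830q^5-\cdots.
\end{equation}
Lehmer \cite{Lehmer} asked whether $0$ is one of its values. The same question can be asked of any integer, and odd integers have proved to be the most accessible. Murty, Murty, and Shorey \cite{MMS} used linear forms in logarithms to show that each odd value is taken finitely often. Lygeros and Rozier \cite{LR} showed that $|\tau(n)|$ can be an odd prime only when $n=p^{d-1}$ for odd primes $p$ and $d$. Balakrishnan, Craig, Ono, and Tsai (see Theorem~1.1 of \cite{BCOT}) then obtained the criterion below, which underlies much of the later work on omitted values. We call a prime $p$ {\it ordinary} if $p\nmid\tau(p)$.

\begin{thm}\label{Main}
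If $\ell$ is an odd ordinary prime and $m\in\Z^{+}$, then the following are true.
\begin{enumerate}
\item Every $n$ with $\tau(n)=\pm\ell^m$ is a product of at most $m$ pairwise coprime factors $p^{d-1}$, in which $p$ and $d$ are odd primes and $d\mid\ell(\ell^2-1)$. In particular, $n=p^{d-1}$ if $m=1$ or if $n$ is a prime power.
\item The equation $\tau(n)=\pm\ell^m$ has only finitely many solutions $n$.
\end{enumerate}
\end{thm}

The difficulty is already present in the following companion result, which is also known (see \cite{LR, BCO}).

\begin{thm}\label{One}
If $n>1$, then $\tau(n)\neq\pm1$.
\end{thm}

To our knowledge, all earlier proofs of Theorems~\ref{Main} (1) and \ref{One} depend on the theorem of Bilu, Hanrot, and Voutier \cite{BHV} on primitive prime divisors of Lucas numbers. So does the subsequent work of Bennett, Gherga, Patel, and Siksek \cite{BGPS}. That theorem is proved by combining sharp bounds for linear forms in logarithms with the machine solution of hundreds of Thue equations. The argument of \cite{BCOT} uses in addition the tables of exceptions as completed by Abouzaid \cite{Abouzaid}, a case analysis of these tables involving Catalan's conjecture, and Deligne's bound for $\tau(p)$.

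We give a proof that needs none of these inputs. For Theorems~\ref{Main} (1) and \ref{One}, the only facts about $\tau$ that we quote are Mordell's relations and Ramanujan's congruences. No Diophantine theorem is quoted, and the only calculation is the small table modulo $691$ in the Appendix. Part (2) then follows, as in \cite{BCOT}, from the classical finiteness theorems for integer points.

\begin{TwoRemarks}\ \newline
\noindent
(i) In \cite{BCOT} the conclusion of (1) is printed as $n=p^{d-1}$ for every $m$. The proof there passes to prime powers by multiplicativity. For $m\geq2$ it does not address the possibility that two different primes each contribute a power of $\ell$, and so what it establishes is Theorem~\ref{Main} as stated here. The formal properties on which it relies cannot exclude this possibility. Indeed, the same proof is given for weight $4$, where the eigenvalues $a(5)=12$ and $a(7)=18$ are even, obey Deligne's bound, and would give $a(35^2)=-19^2$. We do not prove that two primes cannot both contribute, and we know of no proof.

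\smallskip
\noindent
(ii) Lemmas~\ref{Plus} and \ref{Large} do not involve modular forms, but Lemma~\ref{Small} is specific to $\tau$. For this reason we do not recover the extension to other newforms in Section~3 of \cite{BCOT}.
\end{TwoRemarks}

The proof starts from the observation that primitive prime divisors are more than one needs. It is enough to know that certain Lucas numbers of prime index are not $\pm1$, and the two signs can be excluded for different reasons. The value $1$ would give too good a $p$-adic approximation to a square root. We rule it out with the Pad\'e approximants that Beukers \cite{Beukers} applied to the Ramanujan--Nagell equation (see also \cite{BB}, and \cite{Bennett} for their $p$-adic use), and we obtain nonvanishing from denominators in the manner of Cassels \cite{Cassels}. For the value $-1$, Ramanujan's congruences force the index to be at least $419$. In this range a crude form of Laurent's interpolation determinant \cite{Laurent, LMN} suffices, and its nonvanishing, which ordinarily calls for a zero lemma, is visible modulo $3$.

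Section~\ref{Lucas} collects standard facts about Lucas sequences and $\tau$. In Section~\ref{Units} we exclude the values $\pm1$, and in Section~\ref{Proofs} we deduce the two theorems.

\section{Lucas sequences and the tau-function}\label{Lucas}

\subsection{Lucas sequences}

Let $A$ and $B>1$ be integers, and write $X^2-AX+B=(X-\alpha)(X-\beta)$. The {\it Lucas numbers}
$$
u_n=u_n(\alpha,\beta):=\alpha^{n-1}+\alpha^{n-2}\beta+\dots+\beta^{n-1}
$$
satisfy $u_0=0$, $u_1=1$ and $u_{n+1}=Au_n-Bu_{n-1}$, and so they are polynomials in $A$ and $B$ with integer coefficients. They also satisfy
\begin{equation}\label{Compose}
u_{en}(\alpha,\beta)=u_e(\alpha,\beta)\cdot u_n(\alpha^e,\beta^e).
\end{equation}
Throughout we put $z:=\beta/\alpha$. The divisibility properties below go back to Lucas.

\begin{prop}\label{Basic}
If $\ell\nmid B$ is prime, then the following are true.
\begin{enumerate}
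\item There is a divisor $m_\ell>1$ of $\ell(\ell^2-1)$ such that $\ell\mid u_n$ if and only if $m_\ell\mid n$.
\item If $\ell$ divides both $u_e(\alpha,\beta)$ and $u_n(\alpha^e,\beta^e)$, then $\ell\mid n$.
\item If $\ell\geq5$, then $\ell^2\nmid u_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
The matrix $M=\left(\begin{smallmatrix}A&-B\\1&0\end{smallmatrix}\right)$ satisfies $M^n=u_nM-Bu_{n-1}I$, so $\ell\mid u_n$ exactly when $M^n$ is scalar modulo $\ell$. This gives (1), with $m_\ell$ the order of $M$ in $\mathrm{PGL}_2(\F_\ell)$, a group of order $\ell(\ell^2-1)$.

In (2) we have $M^e\equiv cI\pmod\ell$ with $\ell\nmid c$. Hence $(X-\alpha^e)(X-\beta^e)\equiv(X-c)^2$, and so $u_n(\alpha^e,\beta^e)\equiv nc^{n-1}\pmod\ell$.

For (3), the binomial theorem gives
$$
2^{\ell-1}u_\ell=\sum_{j=0}^{(\ell-1)/2}\binom{\ell}{2j+1}A^{\ell-1-2j}(A^2-4B)^j.
$$
If $\ell\mid u_\ell$, then the last term shows that $\ell\mid A^2-4B$, and so $\ell\nmid A$. Every term is then divisible by $\ell^2$ except the first, which is $\ell A^{\ell-1}$.
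\end{proof}

The next observation takes the place of Deligne's bound.

\begin{prop}\label{Near}
If $n=2r+1\geq3$ and $|u_n|\leq n$, then $\alpha$ and $\beta$ are non-real conjugates of absolute value $\sqrt B$, and
$$
|z^n-1|\leq2|u_n|B^{-r}.
$$
\end{prop}

\begin{proof}
If $\alpha$ and $\beta$ were real, then $u_n$ would be a sum of $n$ positive terms with geometric mean $B^r$, giving $u_n\geq nB^r>n$. Thus $|\alpha|=|\beta|=\sqrt B$, and the bound follows from $\alpha^n(1-z^n)=(\alpha-\beta)u_n$.
\end{proof}

\subsection{The tau-function}

We use the following classical facts. The first two are due to Mordell \cite{Mordell}, and the congruences can be found in \cite{SwD}.

\begin{thm}\label{Tau} The following are true.
\begin{enumerate}
\item The function $\tau$ is multiplicative.
\item If $p$ is prime and $\alpha_p,\beta_p$ are the roots of $X^2-\tau(p)X+p^{11}$, then $\tau(p^{d-1})=u_d(\alpha_p,\beta_p)$ for all $d\geq1$.
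\item If $p\geq11$ is prime, then
$$
\tau(p)\equiv\begin{cases}1+p&\pmod 4,\\ p^2+p^3&\pmod 9,\\ p+p^2&\pmod 5,\\ p+p^4&\pmod 7,\\ 1+p^{11}&\pmod{691}.\end{cases}
$$
\end{enumerate}
\end{thm}

The values of $\tau$ at $2,3,5,7$ are $-24$, $252$, $4830$, $-16744$, so every ordinary prime is at least $11$. By a {\it $\tau$-pair} we mean a pair $(\alpha,\beta)=(\alpha_p^e,\beta_p^e)$, where $p$ is ordinary and $e\geq1$. For such a pair we put $t:=p^e$. Then $B=t^{11}>2^{33}$, and $p\nmid A$ because $A\equiv\tau(p)^e\pmod p$.

Each line of Theorem~\ref{Tau} (3) has the form $\tau(p)\equiv p^i+p^j$ with $p^{i+j}\equiv p^{11}$, and so it implies that $u_n(\alpha,\beta)\equiv u_n(t^i,t^j)$. Writing $[n]_x:=1+x+\dots+x^{n-1}$, we find for every $\tau$-pair that
\begin{equation}\label{Cong}
u_n\equiv\begin{cases}[n]_t&\pmod 4,\\ t^{2n-2}[n]_t&\pmod 9,\\ t^{n-1}[n]_t&\pmod 5,\\ t^{n-1}[n]_{t^3}&\pmod 7,\\ [n]_B&\pmod{691}.\end{cases}
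\end{equation}
Since $9$ never divides $1+t+t^2$, Proposition~\ref{Basic} (3) also holds with $\ell=3$ for $\tau$-pairs.

\section{Lucas numbers of absolute value one}\label{Units}

This section is devoted to the following statement, which is the union of Lemmas~\ref{Plus}, \ref{Small} and \ref{Large}.

\begin{thm}\label{Key}
If $(\alpha,\beta)$ is a $\tau$-pair and $n$ is an odd prime, then $u_n(\alpha,\beta)\neq\pm1$.
\end{thm}

\subsection{The equation $u_n=1$}

\begin{lem}\label{Plus}
Suppose that $B\geq2^{26}$ is a power of an odd prime $p\nmid A$. Then $u_n\neq1$ for every odd $n\geq3$.
\end{lem}

\begin{proof}
Suppose that $u_n=1$, where $n=2r+1$. Put $b:=\lfloor r/2\rfloor$ and $a:=b+r$, so that $b<a\leq3b+1$ and $a+b+1\leq n$. The polynomials
$$
P(T):=\sum_{j=0}^{a}\binom{b-\frac12}{j}\binom{a+b-j}{b}(-T)^j,\qquad
Q(T):=\sum_{j=0}^{b}\binom{a+\frac12}{j}\binom{a+b-j}{a}(-T)^j
$$
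satisfy the Pad\'e relation
\begin{equation}\label{Pade}
P(T)\equiv(1-T)^{-1/2}Q(T)\pmod{T^{a+b+1}}.
\end{equation}
To see this, take Euler's identity
$$
{}_2F_1(-a,\tfrac12-b;c;T)=(1-T)^{c+a+b-1/2}\,{}_2F_1(c+a,c+b-\tfrac12;c;T).
$$
Its coefficients up to $T^{a+b}$ have no pole at $c=-a-b$. Substituting this value and multiplying by $\binom{a+b}{a}$ gives (\ref{Pade}). Recall also that for odd $h$ we have $\binom{h/2}{j}\in\Z[1/2]$, with
\begin{equation}\label{Two}
\ord_2\binom{h/2}{j}=-j-\ord_2(j!)\geq-2j.
\end{equation}

By Proposition~\ref{Near}, the field $\Q(\alpha)$ is imaginary quadratic. As $X^2-AX+B\equiv X(X-A)\pmod p$, Hensel's lemma embeds it in $\Q_p$ with $\alpha\in\Z_p^\times$, and then $z=B/\alpha^2\in B\Z_p$. Let $S\in\Z_p^\times$ be the value of the binomial series $(1-T)^{-1/2}$ at $z$. The equation $u_n=1$ says that
$$
\alpha^{-2r}=\frac{1-z^n}{1-z}\equiv S^2\pmod{B^n}.
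$$
Since $p$ is odd, we get $S\equiv\varepsilon\alpha^{-r}\pmod{B^n}$ for some $\varepsilon\in\{\pm1\}$. Now consider
$$
E:=4^a\left(\alpha^aP(z)-\varepsilon\alpha^bQ(z)\right).
$$
It lies in $\Z[\alpha]$ by (\ref{Two}), and in $B^{a+b+1}\Z_p$ by (\ref{Pade}). At a prime above $2$, both $\alpha$ and $\beta$ are units, and by (\ref{Two}) the term $j=a$ of $P$ has strictly smaller valuation than every other term of $P$ or $Q$. Hence $E\neq0$, and its norm $|E|^2$ is a positive multiple of $B^{a+b+1}$.

On the other hand, Vandermonde's identity and $|\binom{-1/2}{i}|\leq1$ give $|\binom{k-1/2}{j}|\leq2^k$ for integers $k\geq0$. As $|z|=1$ in $\C$, it follows that
$$
|P(z)|+|Q(z)|\leq2^{a+1}\left(\binom{a+b+1}{b+1}+\binom{a+b+1}{b}\right)\leq2^{2a+b+2}.
$$
Therefore $B^{(a+b+1)/2}\leq|E|\leq2^{4a+b+2}B^{a/2}$. This gives $B^{(b+1)/2}\leq2^{13b+6}$, and so $B<2^{26}$, a contradiction.
\end{proof}

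\subsection{The equation $u_n=-1$ for small $n$}

\begin{lem}\label{Small}
If $u_n=-1$ for a $\tau$-pair and an odd prime $n$, then $(A,B)\equiv(2,1)\pmod3$ and $n\geq419$.
\end{lem}

\begin{proof}
We go through the congruences (\ref{Cong}), noting that $[n]_1=n$ and $[n]_{-1}=1$. Modulo $4$ and modulo $3$ we have $t\equiv\pm1$, and in both cases $u_n=-1$ forces $t\equiv1$ and $n\equiv-1$. In particular, $A=u_2\equiv2$ and $B\equiv1\pmod 3$.

If $t\not\equiv1\pmod5$, then $[4]_t\equiv0\pmod 5$, and $n\equiv3\pmod 4$ gives $u_n\equiv t^2[3]_t\equiv-t\not\equiv-1\pmod5$. Hence $t\equiv1$ and $n\equiv-1\pmod5$. Thus $n\equiv59\pmod{60}$, and the only such primes below $419$ are $59$, $179$, $239$ and $359$.

Modulo $7$ we have $t^3\equiv\pm1$, so $u_n$ is a square or $n$ times a square. Since $-1$ is not a square, neither is $n$. This excludes $179$, $239$ and $359$, which are $4$, $1$ and $2$ modulo $7$.

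Finally, suppose that $n=59$, and work in $\F_{691}$. From $[59]_B=-1$ we get $B\neq1$ and $B^{59}=2-B$. Thus $B\neq0$, and $y:=B-1$ is a nonzero solution of
\begin{equation}\label{Eq691}
(1+y)^{60}=1-y^2.
\end{equation}
As $690=30\cdot23$, both sides lie in the subgroup of order $23$, which is generated by $g:=2^{30}=379$. Since $g$ is a square and $-1$ is not, exactly one of $1-g^k$ and $1-g^{-k}=-g^{-k}(1-g^k)$ is a square for each $1\leq k\leq11$. This leaves eleven pairs $\pm y$. They are listed in Table~\ref{Table691} in the Appendix, and none of them satisfies (\ref{Eq691}).
\end{proof}

\subsection{The equation $u_n=-1$ for large $n$}

For $K\geq1$ and $w=(w_0,\dots,w_{2K-1})\in\C^{2K}$, let $D(w)$ be the $2K\times2K$ determinant with rows
$$
\left(\binom x0,\dots,\binom x{K-1},\ w_x\binom x0,\dots,w_x\binom x{K-1}\right),\qquad 0\leq x<2K.
$$

\begin{lem}\label{Det} The following are true.
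\begin{enumerate}
\item We have $D(w)=\det(L_{jk}(w))_{0\leq j,k<K}$, where the $L_{jk}$ are linear forms such that
$$
L_{jk}(1,T,\dots,T^{2K-1})=\binom{K+j}{k}T^k(T-1)^{K+j-k}.
$$
\item There are positive integers $c_I$, indexed by the $K$-element subsets $I$ of $\{0,\dots,2K-1\}$, and a sign depending only on $K$, such that
$$
D(w)=\pm\sum_Ic_I\prod_{x\in I}(-1)^xw_x\qquad\text{and}\qquad\sum_Ic_I=2^{K^2}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Replace each row $R_h$ by the finite difference $\sum_x(-1)^{h-x}\binom hxR_x$. This preserves the determinant and turns the first $K$ columns into the first $K$ standard basis vectors. The lower right block has entries
$$
L_{jk}(w)=\sum_x(-1)^{K+j-x}\binom{K+j}{x}\binom xkw_x,
$$
and (1) follows from the binomial theorem.

By Vandermonde's determinant, $V(I):=\det\left(\binom xk\right)_{x\in I,\,0\leq k<K}$ is a positive integer, and it equals $1$ when $I$ is an interval. Laplace expansion along the last $K$ columns gives the first formula in (2), with $c_I=V(I)V(I^c)$. Taking $w_x=(-1)^x$ and applying (1) with $T=-1$, we obtain $\sum_I c_I=2^{K^2}V(\{K,\dots,2K-1\})=2^{K^2}$.
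\end{proof}

\begin{lem}\label{Large}
If $B>1$, $(A,B)\equiv(2,1)\pmod3$, and $n\geq419$ is prime, then $|u_n|\neq1$.
\end{lem}

\begin{proof}
Suppose that $|u_n|=1$, where $n=2r+1$, and define the integer $K$ by
$$
64^K\leq B^r/2<64^{K+1}.
$$
Since $B\geq4$ and $r\geq209$, we have $K\geq69$.

By Proposition~\ref{Near}, we can write $z=\zeta e^{i\theta}$ with $\zeta^n=1$ and $|n\theta|\leq\pi B^{-r}$. Here $\zeta\neq1$, because $|z-1|=|\alpha-\beta|/\sqrt B\geq B^{-1/2}>|\theta|$. Put $\xi:=e^{\pi i/n}$. Both $\zeta$ and $-\xi$ are primitive $n$th roots of unity, so for each $x\in\Z$ there is a unique integer $s(x)\in[-r,r]$ with $\zeta^{s(x)}=(-\xi)^x$. Each integer in $[-r,r]$ occurs once per period, and so $|s(x)|$ has mean value $r(r+1)/n$. By averaging, we may choose $x_0$ so that the integers $s_x:=s(x_0+x)$ satisfy
\begin{equation}\label{Average}
\sum_{x=0}^{2K-1}|s_x|\leq\frac{2Kr(r+1)}{n}.
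\end{equation}
The numbers $w_x:=(-1)^xz^{s_x}$ are very close to a geometric progression. Namely, we have
\begin{equation}\label{Geometric}
w_x=(-\xi)^{x_0}\,\xi^x(1+\delta_x),\qquad\text{where}\quad|\delta_x|\leq r|\theta|<2B^{-r}\leq64^{-K}.
\end{equation}
We estimate $|D(w)|$ from both sides.

\smallskip
\noindent
{\it Lower bound.} By Lemma~\ref{Det} (2), we have $D(w)=\pm\sum_Ic_I\prod_{x\in I}z^{s_x}$. Since $X^2-AX+B\equiv(X-1)^2\pmod3$, there is a ring homomorphism $\Z[\alpha,1/B]\to\F_3$ sending $\alpha$ and $\beta$ to $1$. It sends $D(w)$ to $\pm2^{K^2}$, and so $D(w)\neq0$. Multiplying row $x$ by $\alpha^{s_x}$ if $s_x\geq0$, and by $\beta^{-s_x}$ otherwise, turns $D(w)$ into a nonzero element of the imaginary quadratic ring $\Z[\alpha]$. Such an element has absolute value at least $1$. Using (\ref{Average}), together with $\log_2B^r<6K+7$ and $(r+1)/n\leq210/419$, we obtain
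\begin{equation}\label{Lower}
\log_2|D(w)|\geq-\frac{K(r+1)}{n}\log_2B^r>-3.01K^2-4K.
\end{equation}

\smallskip
\noindent
{\it Upper bound.} For $y\in\C$, put $v_x(y):=e^{\pi ixy/n}(1+\delta_xy^K)$, and consider the entire function
$$
F(y):=e^{-\pi iK(K-1/2)y/n}\,D(v(y)).
$$
Since $D$ is homogeneous, (\ref{Geometric}) gives $|F(1)|=|D(w)|$. By Lemma~\ref{Det} (1) with $T=e^{\pi iy/n}$, the function $L_{jk}(v(y))$ vanishes at $y=0$ to order at least $\min(K,K+j-k)$. For every permutation $\sigma$ of $\{0,\dots,K-1\}$, we have
$$
\sum_k\min(K,K+\sigma(k)-k)=K^2-\frac12\sum_k|\sigma(k)-k|\geq K^2-\sum_k\left|k-\frac{K-1}{2}\right|\geq\frac{3K^2}{4}.
$$
Hence $F$ vanishes at $0$ to order at least $3K^2/4$.

Each sum $\sum_{x\in I}x$ lies within $K^2/2$ of $K(K-1/2)$. On the circle $|y|=64$, Lemma~\ref{Det} (2) and (\ref{Geometric}) therefore give
$$
|F(y)|\leq2^{K^2}\cdot e^{32\pi K^2/n}\cdot2^K\leq2^{1.35K^2+K},
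$$
because $32\pi/419<0.24<0.35\log2$. By the Schwarz lemma, $|F(1)|$ is at most $64^{-3K^2/4}$ times this bound. In other words,
\begin{equation}\label{Upper}
\log_2|D(w)|\leq-3.15K^2+K.
\end{equation}

Together, (\ref{Lower}) and (\ref{Upper}) give $0.14K<5$, which contradicts $K\geq69$.
\end{proof}

\section{Proofs of Theorems~\ref{Main} and \ref{One}}\label{Proofs}

\begin{proof}[Proof of Theorems~\ref{Main} (1) and \ref{One}]
Suppose that $n>1$ and that $|\tau(n)|$ is $1$ or $\ell^m$. Let $p^{d-1}$, with $d\geq2$, be a prime power exactly dividing $n$, and write $u_j=u_j(\alpha_p,\beta_p)$. By Theorem~\ref{Tau}, $u_d$ divides $\tau(n)$. We have $u_d\equiv\tau(p)^{d-1}\pmod p$, and $\tau(n)$ has no non-ordinary prime factor. Hence $p$ is ordinary, so it is odd, and $p\nmid u_d$. Since $u_2=\tau(p)$ is even and $u_d$ is odd, (\ref{Compose}) shows that $d$ is odd.

Let $q=2r+1$ be any prime factor of $d$. Then $u_q\mid u_d$ by (\ref{Compose}), and $|u_q|\neq1$ by Theorem~\ref{Key}. Therefore $|u_d|>1$, which proves Theorem~\ref{One}.

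Now let $|\tau(n)|=\ell^m$. Each prime dividing $n$ contributes at least one factor of $\ell$, so there are at most $m$ such primes. Moreover, $\ell\mid u_q$ and $\ell\neq p$, so Proposition~\ref{Basic} (1) gives $q=m_\ell$. Thus $q$ divides $\ell(\ell^2-1)$ and is the only prime factor of $d$.

It remains to rule out $q^2\mid d$. In that case $R:=u_q(\alpha_p^q,\beta_p^q)$ divides $u_d$, and $|R|\neq1$ by Theorem~\ref{Key}. Hence $\ell$ divides both $u_q$ and $R$, and Proposition~\ref{Basic} (2) gives $\ell=q$. By Proposition~\ref{Basic} (3), which holds for $\tau$-pairs when $\ell=3$ as well, we get $|u_q|=|R|=q$. Proposition~\ref{Near}, with $B=p^{11}$ and $z=\beta_p/\alpha_p$, now gives $|z^q-1|\leq2qB^{-r}$. Since $q\leq3^r$, it follows that
$$
\sum_{j=0}^{q-1}|z^{qj}-1|\leq q^3B^{-r}\leq(27/B)^r<1.
$$
But then $|R|=B^{qr}\,|1+z^q+\dots+z^{q(q-1)}|>B^{qr}(q-1)>q$, a contradiction. Therefore $d=q$.
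\end{proof}

For the finiteness assertion we use the curves from \cite{BCOT} and two classical results. Thue \cite{Thue} proved that $G(X,Y)=c$ has finitely many integer solutions when $c\neq0$ and $G\in\Z[X,Y]$ is an irreducible form of degree at least $3$. Siegel \cite{Siegel} proved the same for $Y^2=f(X)$ when $f\in\Z[X]$ has degree at least $3$ and no repeated root.

\begin{proof}[Proof of Theorem~\ref{Main} (2)]
By part (1), it suffices to show, for a fixed odd prime $d$ and a fixed integer $c\neq0$, that $\tau(p^{d-1})=c$ for only finitely many primes $p$. For $d=3$ and $d=5$, this equation reads
$$
\tau(p)^2=p^{11}+c\qquad\text{and}\qquad(2\tau(p)^2-3p^{11})^2=5p^{22}+4c
$$
respectively, and Siegel's theorem applies. For $d\geq7$, it says that $(X,Y)=(p^{11},\tau(p)^2)$ satisfies
$$
\prod_{k=1}^{(d-1)/2}\left(Y-4X\cos^2(\pi k/d)\right)=c.
$$
The left side is the homogenized minimal polynomial of $2+2\cos(2\pi/d)$, which has degree $(d-1)/2\geq3$, and so Thue's theorem applies.
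\end{proof}

\section{Appendix}

All calculations here are in $\F_{691}$. The powers $g,g^2,\dots,g^{11}$ of $g=379$ are
$$
379,\ 604,\ 195,\ 659,\ 310,\ 20,\ 670,\ 333,\ 445,\ 51,\ 672,
$$
and $g^{22}=361$. We define $k$ and $k_\pm$ modulo $23$ by $1-y^2=g^k$ and $(1\pm y)^{60}=g^{k_\pm}$. A solution of (\ref{Eq691}) would appear in Table~\ref{Table691} as a column with $k=k_+$ or $k=k_-$.

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$y$ & 42 & 64 & 79 & 113 & 158 & 160 & 195 & 216 & 240 & 269 & 311\\ \hline\hline
$1-y^2$ & 310 & 51 & 670 & 361 & 604 & 659 & 672 & 333 & 445 & 195 & 20\\ \hline
$k$ & 5 & 10 & 7 & 22 & 2 & 4 & 11 & 8 & 9 & 3 & 6\\ \hline
$k_+$ & 18 & 16 & 19 & 21 & 0 & 10 & 10 & 14 & 7 & 22 & 14\\ \hline
$k_-$ & 6 & 9 & 10 & 11 & 5 & 0 & 6 & 6 & 4 & 20 & 1\\ \hline
\end{tabular}
\medskip
\caption{\textit{The nonzero $y$, up to sign, for which $1-y^2$ is a power of $g$}}
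\label{Table691}
\end{table}

To check the last two rows by hand, note that the $60$th powers of $2,3,5,7,13$ are $g^2,g^3,g^{11},g^3,g^5$. In each column one of $y\pm1$ factors over these primes, once we write $43=-3/16$, $159=-6/13$, $215=-15/16$ and $241=-450$. The other entry then follows from $k_++k_-\equiv60k\pmod{23}$.

\end{document}
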